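# Exact Uncertainty Exponents and Non-Universality of the Boundary between Periodicity and Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ability to tune a nonlinear system to a chaotic or a periodic regime is measured by the uncertainty exponent $\alpha$ of the boundary between the two parameter sets. Simulations have suggested that $\alpha\approx0.4$ across different classes of systems. We determine this exponent rigorously for a class of maps with a one-sided critical point of order $\nu>1$, dense periodic windows and a chaotic set of positive measure. The result is $\alpha=\min(1/\nu,2/3)$, so every value in $(0,2/3]$ occurs. Period-adding sequences of windows fix the exponent only when $\nu\le3/2$. We also prove that $\alpha\le1/\nu$ for smooth dissipative flows of Lorenz type with saddle index $\nu>2$. The dimension of the boundary is therefore not universal, even among smooth three-dimensional flows.

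---

A control parameter can only be set with finite precision. In many nonlinear systems this affects even the prediction of whether the motion will be chaotic or periodic. The parameters leading to chaos form a set of positive measure [1], but periodic windows interrupt this set at all scales, making it a fat fractal [2]. The fraction of parameters at which an error $\varepsilon$ destroys chaos is observed to decay as $\varepsilon^\alpha$. The uncertainty exponent $\alpha$ fixes the exterior capacity dimension of the boundary between the two behaviors [3].

For the quadratic map, Grebogi *et al.* measured $\alpha\approx0.41$ [3], while Hunt and Ott found about $0.51$ when only large chaotic attractors are counted [4]. Joglekar, Ott and Yorke traced the difference to windows within windows. They obtained $\alpha=0.392\pm0.037$ and conjectured that all maps with a quadratic maximum share this value [5]. Medeiros, Caldas and Baptista measured $\alpha=0.40\pm0.04$ for three flows and the circle map, and suggested that it is universal across classes of systems [6]. Their explanation is a heuristic model in which a period-adding sequence of windows, with widths $i^{-l}$, gives $\alpha=1/l$. All these values rest on simulation or on approximate self-similarity. We know of no published rigorous determination of $\alpha$ for a fat fractal set of chaotic parameters.

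In this work, we obtain such a determination for a class of maps, counting all windows and all chaotic attractors. We then show that the universality suggested in Ref. [6] fails for smooth flows, and we correct the relation between $\alpha$ and $l$. Several tools are borrowed. We cut orbits into blocks as in Hofbauer's kneading theory [7], and we use the decreasing densities of Lasota and Yorke [8]. The estimate of a window by a derivative goes back to Ref. [9], and the scaling near a saddle-node to Ref. [10]. The value $2/3$ was proposed for quasiperiodic parameters of circle maps, on numerical evidence, in Ref. [11].

For a family of interval maps $F_a$, we call $a$ *chaotic* if $\limsup n^{-1}\ln|(F_a^n)'(x)|>0$ for almost every $x$. We call it *periodic* if almost every $x$ converges to a stable cycle. As in Refs. [5,6], a chaotic parameter is *uncertain* if $a+\varepsilon$ or $a-\varepsilon$ is not chaotic. With $f(\varepsilon)$ the Lebesgue measure of the uncertain parameters,

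$$\alpha=\lim_{\varepsilon\to0}\frac{\ln f(\varepsilon)}{\ln\varepsilon},\qquad d_x=D-\alpha, \tag{1}$$

where $d_x$ is the dimension assigned to the boundary in a parameter space of dimension $D$.

We write $|Y|$ for Lebesgue measure, $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds both ways. All our lower bounds on $f$ come from one observation. Let $Y$ be a set of chaotic parameters, each within distance $r\ge\varepsilon$ of an interval of length $\varepsilon$ free of chaos. Walking from a point of $Y$ to that interval in steps of size $\varepsilon$, we must meet an uncertain parameter. Hence $O(r/\varepsilon)$ translates of the uncertain set cover $Y$, and

$$f(\varepsilon)\gtrsim|Y|\,\varepsilon/r. \tag{2}$$

We consider two classes of systems. The first consists of the maps

$$F_a(x)=a+g(x)\pmod 1,\qquad 0\le x<1, \tag{3}$$

with $a$ taken modulo 1. The function $g$ is $C^1$ on $[0,1)$ and $C^3$ on $(0,1)$, with $g(0)=0$ and nonpositive Schwarzian derivative. For some $\nu>1$, the ratio $g'(x)/x^{\nu-1}$ is nondecreasing and has a positive limit at $0$. For some $\kappa\ge\nu$, we have $1+g(x)\asymp(1-x)^{-\kappa}$. An example is $g(x)=\beta[x/(1-x)]^\nu$ with any $\beta>0$. On the circle, $F_a$ is critical of order $\nu$ to the right of $0$ and winds infinitely often to its left.

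Our first result is the following. *For every family (3), almost every parameter is periodic or chaotic, the periodic windows are dense, and the chaotic set has positive measure. The limit (1) exists, and*

$$\alpha=\min\left(\frac1\nu,\frac23\right). \tag{4}$$

The second class consists of the symmetric contracting Lorenz flows of Refs. [12,13]. These smooth dissipative flows are linear in the cube $[-1,1]^3$:

$$\dot x=x,\qquad\dot y=-\rho y,\qquad\dot z=-\nu z,\qquad\rho>\nu. \tag{5}$$

A point $(x,y,1)$ leaves the cube at $(\operatorname{sgn}x,\,y|x|^\rho,\,|x|^\nu)$, and two symmetric tubes return it affinely to the section $z=1$. The return map contracts $y$ and sends $x$ to $\operatorname{sgn}(x)(a|x|^\nu-1)$, where $1<a<2$. We classify $a$ by this one-dimensional map. Here $\nu$ is a ratio of eigenvalues, so a large value involves no degeneracy of the flow. Its influence on the scaling of bifurcation cascades was noted in Ref. [12].

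Our second result is that *these flows satisfy, for $\nu>2$,*

$$f(\varepsilon)\ge\varepsilon^{1/\nu+o(1)}. \tag{6}$$

Any power law for them thus has $\alpha\le1/\nu$. This excludes $0.40\pm0.04$ as soon as $\nu\ge3$.

We prove Eq. (4) in six steps. The first arranges the windows in a tree. The $n$th *digit* of $x$ is the integer part of $a+g(F_a^{n-1}(x))$, where $0\le a<1$. Put $\xi_n(a)=F_a^n(0)$ and

$$\Lambda_n=\prod_{j=1}^{n-1}g'(\xi_j),\qquad T_n=\sum_{j=1}^n\frac1{\Lambda_j},\qquad\text{so that}\quad\xi_n'(a)=\Lambda_nT_n. \tag{7}$$

When the first $n$ digits are fixed, $F_a^n(x)$ is a composition of increasing convex maps. It is increasing and convex in $a$ and in $x^\nu$, and its first derivatives are nondecreasing in both variables. In particular, for $j\le n+1$, $\Lambda_j$ is nondecreasing and $T_j$ is nonincreasing in $a$.

Since $g\to\infty$ at $1$, induction shows that the parameters for which $0$ has $n$ given digits form a half-open interval, at whose right end $\xi_n\to1$. The same holds for $F_a^n(x)$ as a function of $x$. We shall also use that any function $\psi$ convex in $x^\nu$ satisfies

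$$\psi'(x)\ge\nu\,[\psi(x)-\psi(0)]/x. \tag{8}$$

The tree consists of parameter intervals, which we call *nodes*. On a node $\omega$, the first $m$ digits $w_1,\dots,w_m$ of $0$ are fixed, and $\xi_m$ increases from $0$ to $1$. The root, of generation $0$, is $[0,1)$ with $m=1$. At the left end $a_0$ of a node the orbit of $0$ is periodic, and we extend $w_n$ with period $m$.

For $n\ge m$, let $J_n\subset\omega$ be the interval, starting at $a_0$, where the first $n$ digits are $w_1,\dots,w_n$. For $n>m$, the interval $E_n=J_{n-1}\setminus J_n$ splits from left to right into intervals where the $n$th digit is $d=w_n+1,w_n+2,\dots$. These are the *children* of $\omega$. On each child $\xi_j>0$ for $0<j<n$, so $T_n$ is finite.

What remains of $\omega$ is its *window* $W=\bigcap_nJ_n$. Let $G_a$ be the branch of $F_a^m$ with digits $w_1,\dots,w_m$. It is defined on an interval $[0,u)$ with $u<1$, is strictly convex, and tends to $1$ at $u$. We have $a\in W$ exactly when the $G_a$-orbit of $0$ stays in $[0,u)$, that is, when $G_a$ has a fixed point. Thus $W=[a_0,b]$ with $b>a_0$. For $a_0\le a<b$ there is a stable fixed point followed by an unstable one, and at $b$ they merge at a point $x_*>0$. Let $K$ be the set of parameters in no window. Each $a\in K$ lies in an infinite nested sequence of nodes.

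The second step is an expansion estimate. Fix $M_0\ge1$, to be chosen later. To each node attach $M=\max(M_0,w_1,\dots,w_m)$ and a number $Q$, equal to $1$ at the root. Marking the quantities of a child by hats, we set

$$\hat Q=\nu qQ,\qquad q=\max(1,d-w_n-1).$$

We claim that throughout any node of generation $k$, with constants independent of the node,

$$\Lambda_m\ge Q\xi_m,\qquad\Lambda_m\gtrsim QM^{-1/\kappa},\qquad M\le(M_0+2k)\nu^{-k}Q. \tag{9}$$

This is clear at the root. Take $a$ in a child, and put $p=n-m$ and $x=\xi_m$. The points $0$ and $x$ share $p-1$ digits, and their $p$th digits are $w_n$ and $d$. On $[0,x]$, the function $a+g\circ F_a^{p-1}$ therefore rises by

$$(d-w_n-1)+\xi_n+(1-\xi_p)\ \ge\ q\max(\xi_n,1-\xi_p).$$

By Eq. (8) and induction,

$$\Lambda_n=\Lambda_m\,(F_a^p)'(x)\ge\hat Q\max(\xi_n,1-\xi_p).$$

The digit of index $p+1\le n$ is at most $\hat M$, so $1-\xi_p\gtrsim\hat M^{-1/\kappa}$. This gives the first two claims. The third follows from $\hat M\le M+2q$.

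The branch of $F_a^p$ through $x$ covers $[0,\xi_n]$ using only points of $[0,x]$. By the same induction, on every node the branch of $F_a^{m-1}$ through $\xi_1$ covers all of $[0,1)$.

Since $\kappa\ge\nu$, Eq. (9) implies

$$M\lesssim Q\lesssim\Lambda_m^{\kappa/(\kappa-1)},\qquad M^{1/\kappa}\Lambda_m^{-1/(\nu-1)}\lesssim(M/Q)^{1/(\nu-1)}\le\eta_k, \tag{10}$$

where $\eta_k=[(M_0+2k)\nu^{-k}]^{1/(\nu-1)}$ is summable. Moreover, $\xi_m'\ge\max(1,Q\xi_m)$ gives

$$|\omega|\le(1+\ln Q)/Q\le2Q^{-1/2},\qquad Q\ge\nu^k. \tag{11}$$

Nested nodes thus shrink to points, and the windows are dense.

The third step bounds the windows and the growth of $T$. On a node, put

$$\mu(a)=\Lambda_mg'(\xi_m),\qquad\bar W=\Lambda_m(a_0)^{-1/(\nu-1)}\big/\xi_m'(a_0).$$

Convexity gives $\xi_m(a)\ge\xi_m'(a_0)(a-a_0)$, and hence

$$\mu(a)\gtrsim\left[(a-a_0)/\bar W\right]^{\nu-1}. \tag{12}$$

Write $G_a=h\circ g$, where $h$ is convex, $h(0)=\xi_m$ and $h'(0)=\Lambda_m$. In $W$, the number $\mu$ is at most the slope of $G_a$ at its first fixed point. So $\mu\le1$ there, and $|W|\lesssim\bar W$.

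Now let $a\ge b$. The map $h$ has nonpositive Schwarzian derivative and extends to a branch onto $[0,1)$. Hence $\sqrt{h'}$ is a nonnegative concave function of the value of $h$, and $h'(y)\le\Lambda_m[h(y)/\xi_m]^2$ for $y\ge0$.

If $\xi_m\le1/4$, the point where $G_a=2\xi_m$ is at most $2\xi_m$, because $G_a(x)\ge x$. It follows that $\xi_m\le4\Lambda_mg(2\xi_m)$, so $\Lambda_m\xi_m^{\nu-1}\gtrsim1$. For $\xi_m>1/4$ this bound follows from Eq. (9). Therefore $\mu\gtrsim1$ for $a\ge b$. Since $|W|\ge\xi_m(b)/\xi_m'(b)$, we also obtain

$$\Lambda_m(b)^{-1/(\nu-1)}\big/\xi_m'(b)\ \lesssim\ |W|\ \lesssim\ \bar W. \tag{13}$$

For $a\in E_n$, monotonicity gives $\xi_{m+j}\ge\xi_j$ for $j<n-m$. Hence

$$\Lambda_{m+j}\ge\mu\Lambda_j\quad(1\le j\le n-m),\qquad T_n\le T_m+T_n/\mu. \tag{14}$$

This controls $T_n$ when $\mu>1$. We claim that in all cases

$$T_n\lesssim T_m\left[1+\left(\frac{|W|}{a-b}\right)^{3/2}\right]. \tag{15}$$

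We may assume $\mu<2$. Put $x_i=G_a^i(0)$ for $im<n$. By convexity, for $i\ge1$,

$$\Lambda_{im+1}=\Lambda_m\,(G_a^{i-1})'(x_1)\,g'(x_i)\ge\mu\,(x_i-x_{i-1})/x_1.$$

As in Eq. (14), $\Lambda_{im+j}\ge\Lambda_{im+1}\Lambda_j$ when $im+j\le n$. Thus

$$T_n\le T_m\Big[1+\frac{x_1}{\mu}\sum_{i\ge1}\frac1{x_i-x_{i-1}}\Big].$$

Define $\zeta$ by $\xi_m(a)-\xi_m(b)=\zeta x_*$. The function $G_b$ lies above its tangent at $x_*$ in the variable $x^\nu$, and $G_a-G_b$ is smallest at $0$. With $z=x/x_*$, this gives

$$\frac{G_a(x)-x}{x_*}\ge\zeta+\frac{z^\nu-1}{\nu}-(z-1)\gtrsim\zeta+\min\left(|z-1|^2,|z-1|\right).$$

The case $a=b$, $x=0$ shows that $\xi_m(b)\asymp x_*$. Convexity in $a$ then gives $\zeta\gtrsim(a-b)/|W|$. Also $[x_1/\xi_m(b)]^{\nu-1}\le\mu(a)/\mu(b)\lesssim1$, so $x_1\lesssim x_*$ and $\zeta\lesssim1$.

An interval of $z$ of length $R$, on which the steps in $z$ are at least $v$, contributes at most $(1+R/v)/v$ to $\sum x_*/(x_i-x_{i-1})$. The interval $|z-1|\le\sqrt\zeta$ contributes $O(\zeta^{-3/2})$. Each shell $R\le|z-1|\le2R$, with $R=2^j\sqrt\zeta$, contributes $O(R^{-3}+R^{-1})$. The total is $O(\zeta^{-3/2})$, which proves Eq. (15).

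The fourth step sums over all windows. To a child $\hat\omega\subset E_n$, with left end $\hat a_0$, we associate the adjacent interval $N(\hat\omega)$ on its left. This is the preceding child if $d\ge w_n+2$, and $E_{n+1}$ if $d=w_n+1$. In the first case $\xi_n$ sweeps all of $[0,1)$ on it. In the second it sweeps a length $\gtrsim M^{-1/\kappa}$, since $w_{n+1}\le M$. In both cases its slope is at most $\xi_n'(\hat a_0)$, so

$$|N(\hat\omega)|\gtrsim\hat M^{-1/\kappa}\big/\xi_n'(\hat a_0). \tag{16}$$

No point belongs to more than two of the intervals associated with the children of $\omega$. By Eqs. (10), (13) and (16), the window of $\hat\omega$ has length $\lesssim\eta_{k+1}|N(\hat\omega)|$. Summing over all later generations, we find that windows fill a fraction $\lesssim\sum_{j>k}\eta_j$ of $J_n\setminus W$. For every node of sufficiently large generation, therefore,

$$|K\cap J_n|\ge\tfrac12|J_n\setminus W|\qquad(n\ge m). \tag{17}$$

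In particular $|K|>0$.

Next fix $0<\gamma<1/\kappa$, $0<\sigma<2/3$ and $\delta>0$. Give each node the weight $P=M^\gamma Q^{-\delta}$, and define

$$A=P\int_\omega T_m^\sigma\,da,\qquad I=P\sum_{n>m}\int_{E_n}T_n^\sigma\,da,$$

$$B=P\,T_m(a_0)^\sigma\,\bar W,\qquad S=\frac{P\,T_m(a_0)^\sigma}{M^{1/\kappa}\,\xi_m'(a_0)}.$$

Equation (10) gives $B\lesssim\eta_kS$. Choose $\tau>0$ with $\theta=\nu^{-\delta}(1+\tau)(1+2\tau)<1$. We claim that, for $M_0$ large,

$$I\le(1+\tau)A+CB,\qquad\sum_{\hat\omega}\hat A\le\nu^{-\delta}(1+2\tau)I,\qquad\sum_{\hat\omega}\hat S\lesssim I. \tag{18}$$

For the first inequality, Eqs. (12) and (14) give $T_n\le(1+\tau)T_m$ once $a-a_0$ exceeds a fixed multiple of $\bar W$. On the remaining part we integrate Eq. (15), using $T_m\le T_m(a_0)$. The integral converges because $3\sigma/2<1$, and it contributes $O(B)$.

For the second, give $E_n$ the probability measure proportional to $T_n^\sigma\,da$, whose density is nonincreasing. On $E_n$ the convex function $\xi_{n-1}$ rises to $1$ through a range $\gtrsim M^{-1/\kappa}$. An $n$th digit at least $d$ requires $1-\xi_{n-1}\lesssim d^{-1/\kappa}$. Its probability is therefore $\lesssim(M/d)^{1/\kappa}$, with a constant independent of $M_0$.

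We must average $\hat P/P=\nu^{-\delta}(\hat M/M)^\gamma q^{-\delta}$. The digits $d\le(1+\tau)M$ contribute at most $\nu^{-\delta}(1+\tau)$. The other digits have $q\ge\tau M_0-1$, and since $\gamma<1/\kappa$ they contribute $O((\tau M_0-1)^{-\delta})$. We choose $M_0$ to make this less than $\nu^{-\delta}\tau$.

For the third, Eq. (16) and the monotonicity of $T_n$ give $\hat S\lesssim\hat P\int_{N(\hat\omega)}T_n^\sigma\,da$. If $N(\hat\omega)$ is a child, its weight is at least $\hat P/2$, and the second inequality applies. If it is $E_{n+1}$, we use $\hat P\le2P$ and $T_n\le T_{n+1}$. This proves Eq. (18).

Let $A_k$, $B_k$ and $S_k$ be the sums over generation $k$. We have obtained

$$A_{k+1}\le\theta A_k+CB_k,\qquad S_{k+1}\lesssim A_k+B_k,\qquad B_{k+1}\lesssim\eta_{k+1}(A_k+B_k).$$

All these sums are finite by induction. Since $\eta_k\to0$, the combination $A_k+C_1B_k$ eventually decreases geometrically when $C_1$ is large. Summing over all nodes,

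$$\sum A<\infty,\qquad\sum S<\infty. \tag{19}$$

At $a_0$ we have

$$\bar W=\Lambda_m^{-\nu/(\nu-1)}T_m^{-1},\qquad S=M^{\gamma-1/\kappa}Q^{-\delta}\Lambda_m^{-1}T_m^{\sigma-1}.$$

Let $s>\max(1-1/\nu,1/3)$. Taking $\gamma$, $\sigma$ and $\delta$ close to $1/\kappa$, $2/3$ and $0$, we get $\bar W^s\lesssim S$ from Eq. (10). Hence

$$\sum|W|^s<\infty\qquad\text{for all }s>\max\left(1-\tfrac1\nu,\tfrac13\right). \tag{20}$$

The fifth step shows that almost every $a\in K$ is chaotic. Here constants may depend on $a$. Let $\omega_k$ be the node of generation $k$ containing $a$, with associated $m_k$, $M_k$, $Q_k$ and $\mu_k$, and put $\varphi_k=\xi_{m_k}(a)$.

The first sum in Eq. (19) shows that $\sum_kM_k^\gamma Q_k^{-\delta}<\infty$ almost everywhere, for every $\delta>0$. The second, with $M\lesssim Q$, shows that $\sum Q^{-\delta}/\xi_m'(a_0)<\infty$ for every $\delta>0$. Each term of this last series bounds the measure of $\{a\in\omega:\xi_m<Q^{-\delta}\}$. By the Borel–Cantelli lemma and $Q_{k+1}\le\nu M_{k+1}Q_k$, almost every $a\in K$ satisfies

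$$M_k=Q_k^{o(1)},\qquad\varphi_k=Q_k^{-o(1)},\qquad Q_{k+1}=Q_k^{1+o(1)}. \tag{21}$$

For such $a$ we have $\mu_k\gtrsim Q_k\varphi_k^\nu\ge Q_k^{1/2}$ when $k$ is large. By Eq. (14), the partial sum of $\sum\Lambda_j^{-t}$ then grows by a factor at most $(1-\mu_k^{-t})^{-1}$ between $m_k$ and $m_{k+1}$. So the series converges for every $t>0$. For $m_k<j\le m_{k+1}$ we also get $\Lambda_j\gtrsim Q_k^{1/2}$, while $1-\xi_j\gtrsim M_{k+2}^{-1/\kappa}$. In summary,

$$\sum_j\Lambda_j^{-t}<\infty\quad(t>0),\qquad1-\xi_j\ge\Lambda_j^{-o(1)}. \tag{22}$$

Let $p(x)$ be the first index at which the digits of $x$ and $0$ differ, and put $\Phi(x)=F_a^{p(x)}(x)$. Every branch of $\Phi$ is increasing, convex and onto $[0,1)$. Equation (8) gives $\Phi'(x)\ge\nu\Phi(x)/x$, so

$$(\Phi^k)'(x)\ge\nu^k\,\Phi^k(x)/x. \tag{23}$$

The set $\{p>j\}$ is an interval $[0,u_j)$, and convexity gives $\Lambda_jg(u_j)\le1$. Thus $u_j\lesssim\Lambda_j^{-1/\nu}$ and $\int p\,dx=\sum u_j<\infty$.

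Let $z_i$ be the left ends of the branches. The first branch with $p=j$ starts at $u_j$, where $\Phi'\ge\nu(1-\xi_j)/u_j$ by Eq. (8). For each other branch, $1/\Phi'(z_i)$ is at most the length of its left neighbor. So Eq. (22) gives $\sum1/\Phi'(z_i)<\infty$.

For uniformly distributed $x$, the density $\psi_k$ of $\Phi^k(x)$ is nonincreasing, because the inverse branches are concave [8]. In particular $\psi_k(z)\le1/z$. Choose $r>0$ such that the terms $1/\Phi'(z_i)$ with $z_i<r$ sum to at most $1/2$. Then

$$\psi_{k+1}(0)=\sum_i\frac{\psi_k(z_i)}{\Phi'(z_i)}\le\frac12\psi_k(0)+\frac Cr,$$

and the densities are uniformly bounded. For almost every $x$, the Borel–Cantelli lemma now gives $\Phi^k(x)\ge k^{-2}$ for large $k$. Fatou's lemma gives $\liminf k^{-1}\sum_{i<k}p(\Phi^i(x))<\infty$. By Eq. (23), the parameter $a$ is chaotic.

If instead $a$ lies in a window, with $a<b$, let $x_r$ be the unstable fixed point of $G_a$. The interval $[0,x_r)$ converges to the stable cycle, and $\Phi$ is defined on $(x_r,1)$. By convexity, each branch of $\Phi^k$ sends at least a fraction $x_r$ of its domain into $[0,x_r)$. So almost every point converges to the cycle, and $a$ is periodic.

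The chaotic set therefore equals $K$ up to a null set. For $s\le1$,

$$f(\varepsilon)\le2\sum\min(\varepsilon,|W|)\le2\varepsilon^{1-s}\sum|W|^s. \tag{24}$$

With Eq. (20), this proves $f(\varepsilon)\le\varepsilon^{\min(1/\nu,\,2/3)+o(1)}$.

The sixth step gives two matching lower bounds. The first comes from the windows near typical chaotic parameters. Since $\int_\omega\xi_m'\,da=1$, Markov's inequality and the Borel–Cantelli lemma give $\xi_{m_k}'(a)\le k^2/|\omega_k|$ for almost every $a\in K$ and all large $k$. We also have $\Lambda_m(b)\le\xi_m'(b)\le\xi_m'(a)$. By Eqs. (11) and (13), the window of $\omega_k$ has length at least $|\omega_k|^{\nu/(\nu-1)+o(1)}$.

These nodes appear at all scales. The $u_j$ are nonincreasing and summable, so $m_{k+1}-m_k=p(\varphi_k)\lesssim1/\varphi_k$. Fix $\delta>0$. By Eq. (21), $\omega_{k+1}$ is eventually one of the at most $Q_k^{2\delta}$ children with $n-m\le Q_k^\delta$ and $d\le Q_k^\delta$. Those among them that are shorter than $Q_k^{-3\delta}|\omega_k|$ fill a fraction at most $\nu^{-k\delta}$ of $\omega_k$. The Borel–Cantelli lemma and Eq. (11) then give $|\omega_{k+1}|=|\omega_k|^{1+o(1)}$ almost everywhere.

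For all small $r$, at least half of $K$ therefore lies within $r$ of a window longer than $\varepsilon=r^{\nu/(\nu-1)+\delta}$. Since $\delta$ is arbitrary, Eq. (2) yields $f(\varepsilon)\ge\varepsilon^{1/\nu+o(1)}$.

The second lower bound comes from period adding. Fix a node satisfying Eq. (17), on which constants may now depend. Let $c_i$ be the right end of $J_{im}$, so that $c_i\downarrow b$. Convexity in $x^\nu$ gives $G_b''(x_*)>0$. For $a$ slightly above $b$, it follows that

$$G_a(x)-x\asymp(a-b)+(x-x_*)^2.$$

For $a\in[c_{i+1},c_i)$, the orbit $x_j=G_a^j(0)$ leaves $[0,u)$ at $j=i$. It makes $\asymp(a-b)^{-1/2}$ steps of size $\asymp a-b$, and its last step is $\asymp1$. Since $\partial_aG_a\ge1$, convexity gives

$$\frac{dx_i}{da}\ge\sum_{j=1}^i(G_a^{i-j})'(x_j)\ge\sum_{j=1}^i\frac{x_i-x_{i-1}}{x_j-x_{j-1}}\gtrsim(a-b)^{-3/2}.$$

Hence $c_i-c_{i+1}\lesssim(c_i-b)^{3/2}$.

The point $c_i$ is the left end of a child, whose window $W_i$ has period $im$. On this child,

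$$(G_a^{i-3})'(x_1)\le\frac{x_{i-1}-x_{i-2}}{x_2-x_1}\lesssim1.$$

The other $3m-1$ factors of $\Lambda_{im}$ are bounded, because the digits are. So $\Lambda_{im}\lesssim1$, and Eqs. (13) and (15) give $|W_i|\gtrsim(c_i-b)^{3/2}$. As $W_i\subset[c_i,c_{i-1})$, the two estimates combine to give

$$c_i-b\asymp i^{-2},\qquad|W_i|\asymp c_i-c_{i+1}\asymp i^{-3}. \tag{25}$$

Let $t$ be a large constant times $\varepsilon^{2/3}$, and choose $i$ with $4t\le c_i-b\le5t$. By Eq. (17), the set $K\cap(b+t,c_i)$ has measure at least $t$. Each of its points is within $O(\varepsilon)$ of a window longer than $\varepsilon$. Equation (2) gives $f(\varepsilon)\gtrsim\varepsilon^{2/3}$, which completes the proof of Eq. (4).

The measure of the nonchaotic parameters within $\varepsilon$ of the chaotic set lies between $f(\varepsilon)/2$ and $\sum\min(2\varepsilon,|W|)$. The exterior capacity dimension [3] of the chaotic set on the parameter line is therefore exactly $1-\alpha$.

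We now prove Eq. (6). The iterates of the $x$-component of the return map, and their derivatives, agree in absolute value with those of $U_a(x)=1-a|x|^\nu$. This unimodal map has negative Schwarzian derivative. We reuse the notation $\xi_n=U_a^n(0)$ and $\Lambda_n=(U_a^{n-1})'(1)$, and put

$$\Sigma(a)=\sum_{j\ge0}\partial_aU_a(\xi_j)/\Lambda_{j+1}.$$

We need two published results, which we state for this family. Suppose that at some parameter there is no attracting or neutral cycle, $\sum1/|\Lambda_n|<\infty$ and $\Sigma\ne0$. Gao and Shen [14, Main Theorem] proved that there is then a set $Z$ of positive measure on which $|\Lambda_n|$ grows exponentially, $|\xi_n|\gtrsim n^{-2}$ and $\Sigma\ne0$.

Exponential growth of $|\Lambda_n|$ implies that the longest interval of monotonicity of $U_a^n$ is exponentially short [15]. It also gives an absolutely continuous invariant probability measure, and a positive Lyapunov exponent almost everywhere [15,16]. Thus $Z$ consists of chaotic parameters. For them $\ln|x|$ is integrable, so the mean return time is finite and the flow has a positive exponent too.

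To check the hypothesis, let $x_+\in(1/2,1)$ solve $(1+x)x^\nu=1-x$, and take $a=1+x_+$. The critical orbit is $0,1,-x_+,x_+,x_+,\dots$. The multiplier at $x_+$ has modulus

$$\lambda=\nu\left(\frac1{x_+}-1\right)\ge\nu\ln\frac1{x_+}=\ln\frac{1+x_+}{1-x_+}>1.$$

So $\sum1/|\Lambda_n|$ converges, and by Singer's theorem [17] all cycles are repelling. Summing a geometric series gives $\Sigma=[1+x_+^\nu/(1+\lambda)]/(a\nu)>0$.

Fix $a\in Z$, on which constants may depend, and a large number $R$. Let $n$ be the first index with $|\Lambda_n|\ge R$. Then $n\lesssim\ln R$, and $|\Lambda_j|\lesssim R$ for $j\le n$. Put $r=R^{-1}(\ln R)^{-4}$. For $|t-a|\le2r$ and $1-r\le y\le1$, the orbit $y_j=U_t^{j-1}(y)$ satisfies

$$|y_j-\xi_j|\lesssim Rr,\qquad\partial y_j/\partial y=(1+o(1))\Lambda_j\qquad(j\le n). \tag{26}$$

Indeed, suppose that the second relation holds within a factor $2$ up to index $j$. Since $\sum1/|\Lambda_i|<\infty$, both partial derivatives of $y_j$ are $O(R)$, which gives the first relation. Then $\sum_{i\le j}|y_i-\xi_i|/|\xi_i|\lesssim n^3Rr\to0$, which gives the second relation at $j+1$.

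It follows that $\xi_n'(t)=(\Sigma(a)+o(1))\Lambda_n$. Hence $\xi_n$ maps $[a-r,a+r]$ onto an interval of length $\gtrsim(\ln R)^{-4}$. As intervals of monotonicity shrink exponentially, there are $a_1\in[a-r,a+r]$ and $n_1\lesssim\ln\ln R$ with $U_a^{n_1}(\xi_n(a_1))=0$. These $n_1$ iterations have Lipschitz constant $R^{o(1)}$ in both the point and the parameter.

Since $\nu>2$, we can take $\delta>0$ with $1/(\nu-1)+\delta<1$. Put $X=R^{-1/(\nu-1)-\delta}$ and $\varepsilon=X^\nu$. For $|t-a_1|\le\varepsilon$, $|x|\le X$ and $R$ large, we obtain

$$|U_t^{n+n_1}(x)|\le R^{o(1)}(R\varepsilon+r)<X,\qquad|(U_t^{n+n_1})'(x)|\le R^{1+o(1)}X^{\nu-1}<1.$$

Each such $U_t$ has a stable cycle. So for all small $\varepsilon$, at least half of $Z$ lies within $1/R$ of an interval of length $\varepsilon$ free of chaos. Equation (2) gives $f(\varepsilon)\gtrsim\varepsilon R$, and letting $\delta\to0$ proves Eq. (6).

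These results also test the heuristic model of Ref. [6]. Windows of widths $i^{-l}$ contribute

$$\sum_i\min(\varepsilon,i^{-l})\asymp\varepsilon^{1-1/l}$$

to Eq. (24). The number $1/l$ is thus a dimension, in agreement with the classical theory of gaps [18], and the corresponding exponent is $1-1/l$. For the values $l=2.1$ and $2.7$ fitted in Ref. [6], this gives $0.52$ and $0.63$, not $0.40$.

In the class (3), Eq. (25) shows that $l=3$ for every $\nu$. The period-adding sequences account for $\alpha$ when $\nu\le3/2$. For larger $\nu$, the windows spread through the chaotic set dominate them. Table I compares our values with the earlier measurements.

| Dynamical system | $\alpha$ | $d_x=2-\alpha$ | Status |
|---|---|---|---|
| Quadratic map [5] | $0.392\pm0.037$ | $1.608\pm0.037$ | numerical |
| Four systems of Ref. [6] | $0.40\pm0.04$ | $1.60\pm0.04$ | numerical |
| Maps (3), $1<\nu\le3/2$ | $2/3$ | $4/3$ | proved |
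| Maps (3), $\nu\ge3/2$ | $1/\nu$ | $2-1/\nu$ | proved |
| Flows (5), $\nu>2$ | $\le1/\nu$ | $\ge2-1/\nu$ | proved |

*Table I. Uncertainty exponents, and dimensions in the convention $D=2$ of Ref. [6]. In the last row, the bound applies to the upper limit in Eq. (1).*

In conclusion, we have determined the uncertainty exponent between chaos and periodicity for a whole class of maps. It depends only on the order of the critical point, takes every value in $(0,2/3]$, and changes its mechanism at $\nu=3/2$. For smooth flows we have proved an inequality and not an exact value. It is enough to rule out a common exponent, since $\alpha$ is arbitrarily small when the saddle index is large. The narrower conjecture of Ref. [5], for maps with a quadratic maximum, is not contradicted, and the agreement observed in Ref. [6] may reflect quadratic folds shared by those four systems.
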